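# A Direct Proof that Satisfiability of Multi-Variable TPTL with Unilateral Intervals is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the theorem of Krishna, Madnani, Majumdar and Pandya that satisfiability checking for $\mathrm{TPTL}^{0,\infty}$ is PSPACE-complete, and give a short proof for both finite and infinite timed words. The proof passes clock valuations down the syntax tree of the formula and stores two of them at each temporal operator. Its key step is that every node receives its valuations in non-decreasing order. Alternating automata, simulation preorders and the analysis of run DAGs are not needed. We also determine the scope of the theorem. It holds if upper-bound intervals contain $0$, and it holds for all unilateral intervals if timestamps increase strictly. If both assumptions are dropped, as the original definitions permit, the problem is EXPSPACE-hard.

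## 1 Introduction

Metric Temporal Logic (MTL) and Timed Propositional Temporal Logic (TPTL) add quantitative time to LTL in two different ways. MTL attaches an interval to each modality. TPTL [3] records the current timestamp with a *freeze quantifier* $x.\varphi$ and later tests the time that has passed since. For example,
$$\varphi_0=\mathsf G\big(\neg a\vee x.\mathsf F(b\wedge y.\mathsf F(e\wedge x\le 3\wedge y\le 1))\big)$$
says that each future $a$ is followed by a $b$ and then an $e$, where the $e$ comes within $3$ time units of the $a$ and within $1$ time unit of the $b$.

Over infinite timed words, satisfiability is undecidable for both logics [3, 13]. Forbidding singular intervals in MTL gives the EXPSPACE-complete logic MITL, and allowing only one-sided bounds lowers the complexity to PSPACE [2]. Krishna, Madnani, Majumdar and Pandya [10] carried the latter restriction over to TPTL with any number of variables. They called the resulting logic $\mathrm{TPTL}^{0,\infty}$ and showed it to be PSPACE-complete.

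Their proof, the only earlier one that we know, translates the formula into a very weak alternating timed automaton and prunes its configurations with a simulation preorder. It bounds the pruned configurations by a case analysis of pairs of paths in run DAGs. A subset construction that allocates clock copies then yields a timed automaton.

The difficulty is that a subformula can have many pending obligations, and that valuations of several variables need not be comparable. We keep the insight of [10] that the hardest obligation can stand in for the others, but we never compare valuations. A subformula with upper bounds keeps its oldest obligation, and one with lower bounds keeps its newest. An induction of a few lines (Lemma 3) shows that the one kept is always the hardest. The only outside tools in our upper bound are clock regions [1] and Savitch's theorem [14].

Several other ideas are borrowed. Keeping the oldest or newest obligation goes back to the one-variable constructions of [2, 8], and using one component per subformula to [6, 11]. Our treatment of eventualities is a form of the Miyano–Hayashi breakpoint [12]; Ho [8] handles the same issue for lower bounds in a logic with automata modalities. Bouyer, Srivathsan and Vishwanath [5] recently decided MITL by applying regions directly to obligations, and we enforce time divergence as they do.

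One point in the statement needs care. The definitions in [10] count $(0,c)$ as an upper-bound interval and also allow repeated timestamps. The argument there (Observation 1) needs an upper bound to stay true when a clock value decreases, which fails for $(0,c)$. We show that with both features present the problem is not in PSPACE. We prove the theorem whenever either feature is absent.

Section 2 fixes the logic. Section 3 contains the proof of the main theorem. Section 4, which the upper bound does not use, treats intervals open at zero. Section 5 concludes.

## 2 Preliminaries

**Timed Words.** A timed word over a finite alphabet $\Sigma$ is a non-empty sequence $\rho=(\sigma_1,\tau_1)(\sigma_2,\tau_2)\dots$ with $\sigma_i\in\Sigma$ and real timestamps $0\le\tau_1\le\tau_2\le\cdots$. If it is infinite, we require *divergence*: $\tau_i\to\infty$. It is *strict* if no timestamp repeats.

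**Timed Propositional Temporal Logic (TPTL).** Let $X$ be a finite set of variables. Formulae are in negation normal form:
$$\varphi::=a\mid\neg a\mid\top\mid\bot\mid x\in I\mid x.\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\varphi\,\mathsf U\,\varphi\mid\mathsf G\varphi .$$
Here $a\in\Sigma$, $x\in X$, and $I$ is an interval with endpoints in $\{0,1,2,\dots\}\cup\{\infty\}$. The first five kinds of formulae are *atoms*, and $x\in I$ is a *constraint*.

A *valuation* $\nu:X\to\mathbb R_{\ge0}$ assigns a timestamp to each variable. Valuations are ordered pointwise. For a fixed $\rho$, letters and Boolean connectives have their usual meaning, and

- $i,\nu\models x\in I$ iff $\tau_i-\nu(x)\in I$;
- $i,\nu\models x.\beta$ iff $i,\nu[x\leftarrow\tau_i]\models\beta$;
- $i,\nu\models\mathsf G\beta$ iff $k,\nu\models\beta$ for all positions $k>i$;
- $i,\nu\models\beta\,\mathsf U\,\gamma$ iff $j,\nu\models\gamma$ for some position $j>i$ such that $k,\nu\models\beta$ whenever $i<k<j$.

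We write $\mathsf F\beta=\top\,\mathsf U\,\beta$ and $\mathsf{Next}\,\beta=\bot\,\mathsf U\,\beta$. A constraint on $x$ is *open* in a formula if it lies outside the scope of every quantifier $x.$ of that formula. A formula without open constraints is *closed*, and its truth does not depend on the valuation. A *model* of a closed formula is a timed word in which it holds at position $1$.

**Size of a formula.** The size $|\varphi|$ is the length of $\varphi$ as a string, with constants in binary. As in [10], repeated subformulae are not shared.

### 2.1 TPTL with unilateral intervals

The *upper* constraints are $x\le c$ and $x<c$. The *lower* constraints are $x\ge c$ and $x>c$. Each compares $\tau_i-\nu(x)$ with $c$. A formula has *type* $\le$ if all its open constraints are upper, and *type* $\ge$ if all are lower. A closed formula belongs to $\mathrm{TPTL}^{0,\infty}$ if each of its subformulae has at least one of the two types.

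We say that $\mu$ is *at least as hard as* $\nu$ for type $\le$ if $\mu\le\nu$, and for type $\ge$ if $\mu\ge\nu$.

**Proposition 1.** *If $\mu$ is at least as hard as $\nu$ for a type of $\psi$, then $i,\mu\models\psi$ implies $i,\nu\models\psi$.*

*Proof.* Each open constraint of $\psi$ that holds at a position under $\mu$ holds there under $\nu$. By structural induction, any formula whose open constraints have this property has it too. Indeed, all connectives are monotone, and a quantifier gives its variable the same value in both valuations. ∎

## 3 Satisfiability Checking for $\mathrm{TPTL}^{0,\infty}$

**Theorem 2.** *Satisfiability checking for $\mathrm{TPTL}^{0,\infty}$ is PSPACE-complete, over finite and over infinite timed words. Over strict timed words, this remains true if $x\in(0,c)$ and $x\in(0,c]$ also count as upper constraints.*

Hardness is inherited from LTL [16] (see also Remark 7). For membership we take two steps. We build a nondeterministic *checker* that accepts exactly the models of a given formula $\varphi$, and then we test it for emptiness with regions. Divergence of time is not assumed until the last step.

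### 3.1 Intuition

In the running example $\varphi_0$, suppose that $a$ occurs at times $1$ and $2$, and $b$ at times $3$ and $3.5$. Pairing the first $a$ with the second $b$, and the second $a$ with the first $b$, leaves the inner $\mathsf F$ with the incomparable valuations $(1,3.5)$ and $(2,3)$. Such a crossing cannot happen if every operator passes on its obligations in their order of arrival. The hardest pending obligation is then the oldest or the newest, according to the type.

One more stored valuation is needed for eventualities. Consider $\mathsf G\,x.\mathsf F(x\ge1)$ on the timestamps $0,\frac12,1,\frac32,\dots$ Every obligation of $\mathsf F$ is met, but the newest one is always replaced before that happens. We therefore take a *snapshot* of the hardest obligation, wait until the snapshot is met, and then take another.

### 3.2 From $\mathrm{TPTL}^{0,\infty}$ to the Checker

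A *node* is an occurrence of a subformula of $\varphi$. Fix one type for each temporal node $\mathsf G\beta$ or $\beta\,\mathsf U\,\gamma$. Its arguments have that type too, since their open constraints are open in the node.

A temporal node is either *idle* or *busy*. It stores two valuations, $h$ (hardest) and $s$ (snapshot). Initially it is idle and $h=s=\mathbf 0$.

At each position $i$, the checker processes the nodes from the root downwards. Each node $\alpha$ may *receive* one valuation $\nu$ from its parent, which is a request to verify $i,\nu\models\alpha$. At position $1$ the root receives the valuation with all values $\tau_1$, and afterwards it receives nothing.

**Non-temporal nodes** act only when they receive some $\nu$.

- An atom $\alpha$ *fails* unless $i,\nu\models\alpha$.
- A conjunction sends $\nu$ to both children.
- A disjunction sends $\nu$ to one child of its choice.
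- A node $x.\beta$ sends $\nu[x\leftarrow\tau_i]$ to $\beta$.

**Temporal nodes** act in two phases.

1. A busy node $\mathsf G\beta$ always waits. A busy node $\beta\,\mathsf U\,\gamma$ chooses one of the three moves.
   - *Wait:* send $h$ to $\beta$.
   - *Serve:* send $h$ to $\beta$, send $s$ to $\gamma$, and then set $s:=h$.
   - *Close:* set $s:=h$, send $s$ to $\gamma$, and become idle.
2. Suppose the node receives $\nu$.
   - If it is now idle, it sets $h:=\nu$, then $s:=h$, and becomes busy.
   - If it is busy and has type $\ge$, it sets $h:=\nu$.
   - If it is busy and has type $\le$, it ignores $\nu$.

A run is *accepting* if no atom fails and the following holds. On a finite word, every until node is idle at the end. On an infinite word, no until node waits at all positions from some point on.

**Construction on the running example.** Both $\mathsf F$ nodes of $\varphi_0$ have type $\le$. The table shows an accepting run on a word that begins with $(e,0)$. We list the timestamp of $x$ for the outer node, and those of $(x,y)$ for the inner node.

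| Event | Outer $\mathsf F$ | Inner $\mathsf F$ |
|---|---|---|
| $(a,1)$ | stores $1$ | idle |
| $(a,2)$ | waits, ignores $2$ | idle |
| $(b,3)$ | closes | stores $(1,3)$ |
| $(a,3.2)$ | stores $3.2$ | waits |
| $(b,3.5)$ | closes | waits, ignores $(3.2,3.5)$ |
| $(e,4)$ | idle | closes, as $4-1\le3$ and $4-3\le1$ |

### 3.3 Correctness

**Lemma 3 (Ordering Lemma).** *In every run, the valuations received by a node form a non-decreasing sequence. At a temporal node, $h$ and $s$ never decrease.*

*Proof.* We use induction from the root, which receives only one valuation. Suppose that a node receives a non-decreasing sequence. A Boolean node passes a subsequence to each child. A quantifier preserves the order because timestamps do not decrease. At a temporal node, $h$ is overwritten only by the valuation just received, so it never decreases. In turn, $s$ is overwritten only by the current $h$, so it never decreases either. The child $\beta$ receives successive values of $h$, and the child $\gamma$ receives successive values of $s$. ∎

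**Lemma 4 (Soundness).** *If a node $\alpha$ receives $\nu$ at position $i$ of an accepting run, then $i,\nu\models\alpha$. In particular, $\varphi$ holds at position $1$.*

*Proof.* We use induction from the leaves. The non-temporal cases are immediate, so let $\alpha$ be temporal. It is busy at the end of position $i$. Let $j$ be the first later position at which it closes, with $j=\infty$ if there is none. Write $h_k$ for the value of $h$ at the start of position $k$.

For every position $k$ with $i<k\le j$, the valuation $h_k$ is at least as hard as $\nu$.

- For type $\ge$, the node sets $h:=\nu$ at position $i$, so $h_k\ge\nu$ by Lemma 3.
- For type $\le$, $h$ does not change while the node stays busy. So $h_k$ was received no later than position $i$, and $h_k\le\nu$ by Lemma 3.

By the induction hypothesis and Proposition 1, a child that receives such an $h_k$ at some position is therefore true there under $\nu$.

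The child $\beta$ receives $h_k$ at every position $k$ with $i<k<j$. This settles $\alpha=\mathsf G\beta$. For $\alpha=\beta\,\mathsf U\,\gamma$, it remains to find a witness for $\gamma$. If $j<\infty$, then $\gamma$ receives $h_j$ at position $j$. If $j=\infty$, acceptance forces the word to be infinite and $\alpha$ to serve infinitely often. Let $k<l$ be the first two positions after $i$ at which it serves. Then $\gamma$ receives $h_k$ at position $l$. ∎

**Lemma 5 (Completeness).** *If $\varphi$ holds at position $1$, the checker has an accepting run.*

*Proof.* Resolve the choices at position $i$ as follows. A disjunction sends $\nu$ to a child that is true under $\nu$. A busy node $\beta\,\mathsf U\,\gamma$ closes if $i,h\models\gamma$. Otherwise it serves if $i,s\models\gamma$, and otherwise it waits. We claim:

- (a) if $\alpha$ receives $\nu$ at position $i$, then $i,\nu\models\alpha$;
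- (b) if $\alpha$ is busy at the end of position $i$, then $i,h\models\alpha$ and $i,s\models\alpha$.

We use induction on $i$ and, within a position, from the root downwards. Claim (a) holds at the root and passes through non-temporal nodes.

Let $\alpha$ be busy at the start of position $i$. By (b), it holds at $i-1$ under both $h$ and $s$. For any $\mu$ with $i-1,\mu\models\alpha$, the semantics gives $i,\mu\models\beta\wedge\alpha$, unless $\alpha$ is an until node and $i,\mu\models\gamma$. This applies to $h$ and $s$ when $\alpha$ waits, and to $h$ when it serves. Moreover, $\gamma$ is only sent valuations under which it is true. So phase 1 preserves both claims. Phase 2 stores only the received valuation, and so preserves (b) by (a).

By (a), no atom fails. An until formula is false at the last position of a finite word, so by (b) its node ends idle. Finally, suppose that an until node waits at all positions after $i$ in an infinite word. Then $s$ never changes after $i$, and $\gamma$ is false under $s$ at all these positions. This contradicts (b). ∎

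### 3.4 Emptiness Checking

At position $i$, represent each stored timestamp $t$ by its *age* $\tau_i-t$. A configuration is then a pair $(B,v)$, where $B$ is the set of busy nodes and $v\in\mathbb R_{\ge0}^N$ lists the $N\le2|\varphi||X|$ ages.

Every entry of a valuation sent at position $i$ is a stored timestamp or $\tau_i$. So, once the letter and the choices are fixed, a step does three things. It adds a delay to all ages, it compares some ages (or $0$) with constants, and it overwrites some ages by other ages or by $0$. Thus the checker is a timed automaton with clock copying, as in [4], and the usual region argument applies.

Let $c\ge1$ be an integer bounding the constants of $\varphi$. Write $v\approx v'$ if the two vectors agree on the outcome of

- every comparison of an entry with an integer in $[0,c]$, and
- every comparison between the fractional parts of two entries that are at most $c$.

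The classes of $\approx$ are the *regions*. We use two standard facts [1].

- (R1) A region can be written with a number of bits polynomial in $N$ and $\log c$. Whether some delay leads from one given region into another is decidable within such space.
- (R2) If $v\approx v'$ and $t\ge0$, then $v+t\approx v'+t'$ for some $t'\ge0$.

By definition, equivalent vectors pass the same comparisons, and they stay equivalent when overwritten in the same way.

Form the graph whose vertices are the pairs $(B,r)$ with $r$ a region, together with a start vertex for the initial configuration at time $0$. Each step in which no atom fails gives an edge, labelled with the set of nodes that wait in that step. Every run without failure projects to a path. Conversely, by (R2), every path from the start vertex lifts edge by edge to such a run with the same labels. Hence:

- a finite accepting run exists iff a non-empty path leads from the start vertex to a vertex with no busy until node;
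- an infinite accepting run exists iff some reachable non-empty closed walk contains, for each until node, an edge on which that node does not wait.

By (R1), vertices have polynomial size, and edges can be tested in polynomial space by trying all letters and choices. The path or walk can be guessed one vertex at a time. For the walk, we also remember its first vertex and the until nodes already seen not to wait. By Savitch's theorem [14], both conditions are decidable in PSPACE.

*Proof of Theorem 2.* By Lemmas 4 and 5, this procedure decides satisfiability over finite words, and over infinite words whose time need not diverge. To impose divergence, apply it to $\varphi\wedge\mathsf G\,x.\mathsf F(x\ge1)$.

For strict words, add the conjunct $x.\mathsf G(x>0)\wedge\mathsf G\,x.\mathsf G(x>0)$, which expresses strictness. Consider an occurrence of $x\in(0,c)$ or $x\in(0,c]$. If a temporal operator separates it from the quantifier that binds it, then it is evaluated at a positive age, and we replace it by $x<c$ or $x\le c$ respectively. Otherwise it is evaluated at age $0$, and we replace it by $\bot$. The result is a $\mathrm{TPTL}^{0,\infty}$ formula whose models are the strict models of $\varphi$. ∎

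## 4 Intervals Open at Zero

We now show that the one case excluded from Theorem 2 cannot be included.

**Theorem 6.** *Suppose that $x\in(0,c)$ counts as an upper constraint and that timestamps may repeat. Then satisfiability is EXPSPACE-hard, over finite and over infinite timed words. By the space hierarchy theorem, it is not in PSPACE.*

*Proof.* We reduce from the following EXPSPACE-complete problem [7, 15]. The input is a number $n$ in unary, a finite set $D$ of square tiles with coloured edges, and a seed tile. The question is whether a rectangle with $2^n$ columns and some number of rows can be tiled so that touching edges match, the boundary is white, and the seed is at the top left.

**Shape of the word.** Measure time from the first position, and put $t^*=3n+3$. We consider words made of three parts.

1. The event $(\#,0)$, followed for $j=1,\dots,n$ by the block
$$(p_j,3j)\,(p_j,3j+1)\,(q_j,3j+1)\,(q_j,3j+2).$$
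2. A rectangle of tiles with $2^n$ columns, listed row by row, all at time $t^*$. Each *cell* consists of a tile followed by the $n$ bits of its column number.
3. One or more end markers $\dashv$, the first at time $t^*$.

We also require all tiling conditions except those on the bottom edges of tiles, that is, vertical matching and the white bottom boundary.

A formula $\chi$ of polynomial size defines these words. The letters need no variables. The column counter, horizontal matching and the side boundaries involve only neighbouring cells, and the top row ends at the first cell numbered $2^n-1$. For $1\le m\le4n+1$, we fix the time $t$ of position $m+1$ by
$$z.\mathsf{Next}^m(z\le t)\wedge z.\mathsf{Next}^m(z\ge t).$$
The conjunct $z.\mathsf F({\dashv}\wedge z\le t^*)$ then puts the whole rectangle at time $t^*$.

**Ranging over all columns.** Define
$$Q_j\psi=\mathsf G\big(\neg p_j\vee x_j.\mathsf G(\neg q_j\vee x_j\in(0,2)\vee y_j.\psi)\big).$$
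When $x_j$ is frozen at $3j$, the constraint $x_j\in(0,2)$ fails only at the second $q_j$. When it is frozen at $3j+1$, the constraint fails only at the first $q_j$. So, at any position before block $j$, the formula $Q_j\psi$ holds iff $\psi$ holds both

- at the second $q_j$ with $(x_j,y_j)=(3j,\,3j+2)$, and
- at the first $q_j$ with $(x_j,y_j)=(3j+1,\,3j+1)$.

Read these two pairs as the values $0$ and $1$ of bit $j$. At time $t^*$, the constraint $\mathit{one}_j=(x_j\le t^*-3j-1)$ holds exactly for the value $1$. The constraint $\mathit{zero}_j=(y_j\le t^*-3j-2)$ holds exactly for the value $0$. Thus $Q_1\cdots Q_n\psi$ requires $\psi$, at a position of block $n$, under one valuation for each column number.

**Checking one column.** Let
$$\mathit{same}=\bigwedge_{j=1}^n\mathsf{Next}^j\big((\mathtt 1\wedge\mathit{one}_j)\vee(\mathtt 0\wedge\mathit{zero}_j)\big),$$
$$\mathit{other}=\bigvee_{j=1}^n\mathsf{Next}^j\big((\mathtt 1\wedge\mathit{zero}_j)\vee(\mathtt 0\wedge\mathit{one}_j)\big).$$
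At a tile, these say that the cell is, respectively is not, in the column given by the valuation. Both are false at $\dashv$.

For $d\in D$, let $\mathit{below}_d$ be the disjunction of $d'\wedge\mathit{same}$ over all tiles $d'$ that fit under $d$. Add the disjunct $\dashv$ if the bottom edge of $d$ is white. Put
$$\mathit{vert}=\mathsf G\bigwedge_{d\in D}\Big(\neg d\vee\mathit{other}\vee\big((\mathtt 0\vee\mathtt 1\vee\mathit{other})\,\mathsf U\,\mathit{below}_d\big)\Big).$$
Starting from a tile of the given column, the only possible witness of the until is the next tile of that column, or the first $\dashv$ if there is none. So $\mathit{vert}$ checks exactly the bottom edges in this column.

Hence $\chi\wedge Q_1\cdots Q_n\mathit{vert}$ is satisfiable iff a tiling exists. This formula has polynomial size. Each subformula of $\chi$ has at most one open constraint, and all constraints in the second conjunct are upper in the extended sense. ∎

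**Remark 7.** With $n$ columns in place of $2^n$, the tiling problem is PSPACE-complete [7, 15]. Vertical neighbours then lie a fixed polynomial distance apart, so a formula without variables checks the whole tiling. This gives the lower bound of Theorem 2 for finite and infinite words, strict or not.

## 5 Discussion and Conclusion

Lemma 3 takes the place of the bounding lemma of [10]. It uses the tree shape of the formula in a single way: each node has one parent, and so it sees one ordered sequence of requests. The snapshot supplies the acceptance condition for infinite words. Asking instead for infinitely many configurations with no pending until, as the Büchi condition of [10] does, is too strong already for $\mathsf G\mathsf F a$.

We have not reproved the other results of [10], on alternating automata and on expressiveness. The expressiveness of unilateral TPTL with past modalities has since been characterized by Ho, Krishna, Madnani, Majumdar and Pandya [9]. Two questions are not addressed here: the exact complexity of the logic in Theorem 6, and its complexity when the number of variables is fixed.
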